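\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{A short proof of the invertibility\\ of symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Vershynin's invertibility theorem for
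symmetric random matrices $H$ with an arbitrary diagonal and iid above-diagonal
entries of finite fourth moment. The probability that $\|H\| = O(\sqrt n)$ and
that $H$ has an eigenvalue within $\e n^{-1/2}$ of a given point is shown to be
$O(\e^{2/5} + e^{-c\sqrt n})$, which improves both terms of the original bound.
The main simplification comes from exposing the rows in a random order.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Invertibility problem}

One would like to know how rarely an $n \times n$ random matrix is singular, and
how large its inverse tends to be. For matrices with iid subgaussian entries of
mean zero and variance one, Rudelson and Vershynin \cite{RV} answered both
questions at once: the least singular value is below $\e n^{-1/2}$ with
probability $O(\e + e^{-cn})$.

In a symmetric matrix the rows are dependent, and the problem becomes harder.
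Costello, Tao and Vu \cite{CTV} proved that a symmetric matrix of random signs
is invertible with probability $1-o(1)$. Vershynin \cite{V} obtained an estimate
on the scale $n^{-1/2}$ for the following general model.

\begin{itemize}
\item[{\bf (H)}] The $n \times n$ matrix $H$ is real and symmetric. Above the
diagonal, its entries are independent copies of a random variable $\xi$ with
$\E \xi = 0$ and $\E \xi^2 = 1$. The diagonal is independent of these entries
and is otherwise unrestricted.
\end{itemize}

Write $\lambda_k(H)$ for the eigenvalues of $H$ and $\|H\|$ for its spectral
norm. The main theorem of \cite{V} states that if $\E \xi^4 < \infty$, then
\begin{equation} \label{original}
\P \Big\{ \min_k |\lambda_k(H) - z| \le \e n^{-1/2}
  \text{ and } \|H\| \le K \sqrt n \Big\} \le C \e^{1/9} + 2 e^{-n^c},
\end{equation}
where $C, c > 0$ depend only on $K$ and $\E \xi^4$.

\subsection{Main result}

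We prove the following stronger form of \eqref{original}, under the same
hypotheses. The proof quotes no result from random matrix theory or from
Littlewood--Offord theory.

\begin{theorem}[Main] \label{main}
Suppose that $H$ satisfies {\bf (H)} with $\E \xi^4 < \infty$, and let $K > 0$.
There are $C, c > 0$, depending only on $K$ and $\E \xi^4$, such that for all
$z \in \R$ and $\e \ge 0$,
\begin{equation} \label{eq main}
\P \Big\{ \min_k |\lambda_k(H) - z| \le \e n^{-1/2}
  \text{ and } \|H\| \le K \sqrt n \Big\} \le C \e^{2/5} + 2 e^{-c \sqrt n}.
\end{equation}
\end{theorem}

\paragraph{Related results.}
Nguyen \cite{Nguyen} proved polynomial lower bounds on the least singular value
for a broad class of symmetric matrices. When the entries on and above the
diagonal are iid and subgaussian, two improvements of \eqref{original} are known
at $z=0$. Jain, Sah and Sawhney \cite{JSS} obtained
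$O(\e^{1/8} + e^{-c\sqrt n})$. Their argument builds on the lemmas of \cite{V},
and it refines the regularized least common denominator (LCD) introduced there
to a median version. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}
obtained the optimal bound $O(\e + e^{-cn})$ by a considerably longer argument.
For the singularity probability alone, see \cite{FJ, CMMM} and the recent
exponential bound of Liang, Yu and Yu \cite{LYY}, which needs no moment
assumptions.

\begin{remark}[Small dimensions]
The bound \eqref{original} has to be read for $n \ge n_0(K, \E\xi^4)$, as is
assumed in \cite[Section~2.3]{V}. Indeed, $2e^{-n^c}$ is always less than $1$,
while a symmetric $2 \times 2$ sign matrix with unit diagonal is always singular
(cf.\ \cite{LYY}). Theorem~\ref{main} holds in every dimension. It implies
\eqref{original} for $n \ge n_0$, and for all $n$ if the factor $2$ in
\eqref{original} is changed to $3$.
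\end{remark}

\begin{remark}[Optimality]
Our aim is simplicity, and we do not recover the optimal bound of \cite{CJMS}.
The exponent $\sqrt n$ arises, as in \cite{JSS}, because we gain nothing from
the last $O(\sqrt n)$ rows that are exposed.
\end{remark}

\subsection{Overview of the argument}

Let $A = H - zI$. We keep the general plan of \cite{V}: show that the vectors
$A^{-1}u$ have no additive structure, deduce that the quadratic form
$\ip{A^{-1}X}{X}$ is spread out, and conclude by the distance argument of
\cite{RV}. The first two parts are carried out differently.

\paragraph{Exposing the rows in a random order.}
To bound small ball probabilities for $Ax$, one can reveal the rows of $A$ one
at a time, as in \cite{JSS}. By symmetry, each row then has fresh entries only
in the columns not yet revealed. The trouble is that the corresponding part of
$x$ may be structured even when $x$ is not. This is why \cite{V} and \cite{JSS}
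regularize the LCD, cut $x$ into blocks and build a net for each block.

We observe that the probability in question does not depend on the order of
exposure, so we may average over all orders. Maclaurin's inequality then gives a
bound that involves only the whole vector $x$
(Proposition~\ref{random order}). This one inequality replaces the regularized
LCD, the Littlewood--Offord theorem and the tensorization lemma.

\paragraph{The structure theorem.}
Call a vector \emph{resonant} if it is close to $\Z^n$ but not close to the
origin. We show that $A$ is unlikely to map a resonant vector of length at most
$e^{c\sqrt n}$ near a given line (Theorem~\ref{structure}). Following the idea
behind the LCD \cite{RV, RV2}, we pass to the shortest resonant multiple of such
a vector. Its minimality gives the small ball estimate needed for a union bound
over integer points. The compressible vectors of \cite{RV, V} appear as the
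shortest resonances, and they enter the same union bound.

\paragraph{Concentration of quadratic forms.}
Decoupling of quadratic forms goes back to G\"otze \cite{Gotze}, and it was
brought to this problem in \cite{CTV}. As in \cite{CJMS}, we decouple the
characteristic function, using a random set of coordinates. What remains is a
bilinear form. We apply the structure theorem to each of its two arguments in
turn, which replaces both by Gaussian vectors and leaves an explicit integral.
Thus we need neither the lower bound on $\|A^{-1}X\|_2$ from
\cite[Proposition~8.2]{V} nor the optimization over the regularization parameter.

\medskip

To our knowledge, the averaging over orders and the repeated Gaussian
replacement have not been used for this problem before.

\section{Notation and initial reductions}

\subsection{Notation}

The letters $C, c$ stand for positive constants that depend only on $K$ and
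$\E \xi^4$ and may vary from line to line; ``$n$ is large'' means that $n$
exceeds such a constant. A subscript on $\E$ or $\P$ lists the variables that are
averaged. We reserve $g$ for a standard normal variable independent of
everything else. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$.

For $J \subseteq [n] = \{1,\dots,n\}$, let $P_J$ be the coordinate projection, and put
$$
d_J(x) = \Big( \sum_{j \in J} \dist(x_j, \Z)^2 \Big)^{1/2},
\qquad d(x) = d_{[n]}(x) = \dist(x, \Z^n).
$$
For a random vector $Z$, put $\LL(Z,t) = \sup_w \P\{ \|Z - w\|_2 \le t \}$.
The identity $e^{-s^2/2} = \E e^{igs}$ shows that every real random variable $S$
satisfies
\begin{equation} \label{kernel}
\E e^{-(S-w)^2/2} \le \E_g \big| \E_S \, e^{igS} \big|, \qquad w \in \R.
\end{equation}

\subsection{Initial reductions} \label{s: reductions}

From now on, $A = (a_{ij})$ is a matrix that satisfies {\bf (H)} with
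$\E\xi^4 < \infty$ and has a non-random diagonal, $K \ge 1$, and
$$
\EE_K = \big\{ \|A\| \le K \sqrt n \big\}.
$$
We claim that it suffices to prove
\begin{equation} \label{goal}
\P \big\{ \|A^{-1}\| \ge \sqrt n / \e \text{ and } \EE_K \big\}
\le C \e^{2/5} + C e^{-c \sqrt n}, \qquad 0 < \e \le 1,
\end{equation}
for large $n$, assuming that $A$ and its principal minors of order $n-1$ are
almost surely invertible.

Indeed, in Theorem~\ref{main} we may condition on the diagonal. We may also take
$0 < \e \le 1/2$, since $\e = 0$ follows by a limit and $\e > 1/2$ by enlarging
$C$. The laws of the eigenvalues of $H$ and of its principal minors have only
countably many atoms. Pick $z'$ outside this set with $|z' - z| \le \e n^{-1/2}$,
and let $A = H - z'I$. On the event in \eqref{eq main} we have
$\|A^{-1}\| \ge \sqrt n/(2\e)$ and $|z'| \le \|H\| + 1$, hence
$\|A\| \le (2K+1)\sqrt n$. So \eqref{goal} applies with $2\e$ and $2K+1$.
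Finally, probabilities are at most $1$, so decreasing $c$ both turns
$Ce^{-c\sqrt n}$ into $2e^{-c\sqrt n}$ and covers the bounded values of $n$.

\section{Small ball probabilities for $Ax$}

\subsection{Characteristic functions}

Let $\phi(s) = \E e^{is\xi}$. For $x \in \R^n$ and $J \subseteq [n]$, define
$$
\Phi_J(x) = \prod_{j \in J} |\phi(x_j)|, \qquad
h_J(x) = \sum_{j \in J} \big( 1 - |\phi(x_j)|^2 \big), \qquad h = h_{[n]}.
$$
We fix the constant $b = 16 \, \E \xi^4 \ge 16$ for the rest of the paper.

\begin{lemma}[Characteristic functions] \label{char}
Let $x \in \R^n$ and $J \subseteq [n]$, and let $I$ be a uniformly random subset
of $[n]$ of size $m$. Then
\begin{gather}
\Phi_J(x) \le e^{-h_J(x)/2}, \qquad \E_I \Phi_I(x) \le e^{-m h(x)/2n}, \label{Phi h} \\
h_J(x) \ge \frac{8}{b} \, \min_{1/b \le t \le b} d_J(tx)^2. \label{h d}
\end{gather}
\end{lemma}

\begin{proof}
Maclaurin's inequality \cite[Theorem~52]{HLP} says that
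$\E_I \prod_{j \in I} s_j \le (\frac1n \sum_j s_j)^m$ for all $s_1,\dots,s_n \ge 0$.
Together with $s \le 1 - (1-s^2)/2$ and $1-s \le e^{-s}$, it gives \eqref{Phi h}.

Let $Z$ be the difference of two independent copies of $\xi$. Then
$$
1 - |\phi(s)|^2 = 2\, \E \sin^2 (Zs/2) \ge 8 \, \E \dist(|Z|s/2\pi, \Z)^2,
$$
so $h_J(x) \ge 8\, \E\, d_J(|Z|x/2\pi)^2$. We have $\E Z^2 = 2$ and
$\E Z^4 = 2\E\xi^4 + 6 \le b/2$. The Paley--Zygmund inequality gives
$\P\{|Z| \ge 1\} \ge 2/b$, and Chebyshev's inequality gives
$\P\{|Z| > b\} \le 1/b$. Hence $|Z|/2\pi \in [1/b, b]$ with probability at least
$1/b$, and \eqref{h d} follows.
\end{proof}

\subsection{Exposing the rows in a random order}

The next estimate is the only place where we use the joint distribution of the
rows of a symmetric matrix.

\begin{proposition}[Random order] \label{random order}
For all $x \in \R^n$ and $t \ge 0$,
$$
\LL(Ax, t \sqrt n) \le e^{t^2 n/2} \prod_{m=0}^{n-1} \E_g \, e^{-m h(gx)/2n}.
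$$
\end{proposition}

\begin{proof}
Fix $w \in \R^n$ and let $q = \E e^{-\|Ax - w\|_2^2/2} > 0$. By Markov's
inequality, it is enough to bound $q$ by the product in the statement.

Reveal the rows of $A$ in some fixed order, and let $I_m$ be the set of the last
$m$ indices in this order. Suppose that row $k$ is followed by exactly $m$ rows,
and condition on the rows that precede it. The corresponding coordinates of
$Ax - w$ are now fixed. The $k$-th coordinate is a constant plus
$\sum_{j \in I_m} a_{kj} x_j$, and these $a_{kj}$ are still independent copies of
$\xi$. By \eqref{kernel}, the conditional expectation of $e^{-(Ax-w)_k^2/2}$ is at
most $\E_g \Phi_{I_m}(gx)$. Applying this to each row, from the last to the
first, we obtain
$$
\log q \le \sum_{m=0}^{n-1} \log \E_g \Phi_{I_m}(gx).
$$
The left side does not depend on the order. Average over a uniformly random
order, so that each $I_m$ is a uniformly random set of size $m$. Jensen's
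inequality and \eqref{Phi h} give
$$
\log q \le \sum_{m=0}^{n-1} \log \E_g \E_{I_m} \Phi_{I_m}(gx)
\le \sum_{m=0}^{n-1} \log \E_g \, e^{-m h(gx)/2n}. \qedhere
$$
\end{proof}

As a first consequence we recover \cite[Proposition~4.1]{V}.

\begin{corollary}[Arbitrary vectors] \label{weak}
There is $c_1 > 0$, depending only on $b$, such that for $n \ge 2$ and every
$x \ne 0$,
$$
\LL(Ax, c_1 \|x\|_2 \sqrt n) \le e^{-c_1 n}.
$$
\end{corollary}

\begin{proof}
Let $\|x\|_2 = 1$. If $|g| \le 1/(2b)$ and $0 \le t \le b$, then $d(tgx) = t|g|$.
So \eqref{h d} gives $h(gx) \ge 8g^2/b^3$ for such $g$. Thus in
Proposition~\ref{random order} every factor with $m \ge n/2$ is at most some
$\kappa = \kappa(b) < 1$, and the other factors are at most $1$. We get
$\LL(Ax, c_1\sqrt n) \le e^{c_1^2 n/2} \kappa^{n/3}$, which is at most
$e^{-c_1 n}$ if $c_1$ is small.
\end{proof}

\section{Additive structure}

Let $\eta \in (0,1/2)$ be a small constant, to be chosen in
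Section~\ref{s: structure proof}, and put
$$
r = \eta^3 \sqrt n.
$$
We assume that $n$ is large enough to have $r \ge 1$ and $e^r \ge 2r/\eta$.

\begin{definition}[Resonant vectors]
A vector $x \in \R^n$ is \emph{resonant} if
$$
d(x) \le r \quad \text{and} \quad \|x\|_2 \ge r/\eta.
$$
We write $D(x)$ for the least norm of a resonant vector in $\R x$, and set
$D(x) = \infty$ if there is none.
\end{definition}

The least norm is attained, because the resonant vectors form a closed set. The
quantity $D(x)$ is a variant of the LCD of \cite{RV, RV2}, and the following
result plays the role of \cite[Theorem~7.1]{V}.

\begin{theorem}[Structure theorem] \label{structure}
One can choose $\eta$, depending only on $K$ and $b$, so that the following
holds for large $n$ and every fixed $u \in \R^n$. The probability that $\EE_K$
occurs and some resonant vector $x$ satisfies
\begin{equation} \label{bad x}
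\|x\|_2 \le e^r \quad \text{and} \quad \dist(Ax, \R u) \le 1
\end{equation}
is at most $e^{-cn}$.
\end{theorem}

\subsection{Below the first resonance}

\begin{lemma}[Growth of $h$] \label{growth}
Suppose that $D(x) \ge 2r/\eta$ and $b\|x\|_2 < D(x)$. Then for every
$J \subseteq [n]$ with $|J^c| \le r^2$,
$$
h_J(x) \ge b^{-3} \min \big( \eta^2 \|x\|_2^2, \, r^2 \big).
$$
\end{lemma}

\begin{proof}
We may assume that $x \ne 0$. Let $y = tx$ with $1/b \le t \le b$, and let $k$ be
the least positive integer with $k\|y\|_2 \ge r/\eta$. Either $k = 1$ or
$k\|y\|_2 < 2r/\eta$. In both cases $\|ky\|_2 < D(x)$, so $ky$ is not resonant,
which means that $d(ky) > r$. Therefore
$$
k^2 d_J(y)^2 \ge d_J(ky)^2 \ge d(ky)^2 - |J^c|/4 \ge r^2/2.
$$
Since $k \le 2\max(1, r/(\eta\|y\|_2))$, this gives
$8\, d_J(y)^2 \ge \min(\eta^2\|y\|_2^2, r^2)$. Now apply \eqref{h d}.
\end{proof}

\begin{lemma}[Small ball probabilities at the first resonance] \label{strong}
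There is $C_1$, depending on $K$ and $b$ but not on $\eta$, such that whenever
$\eta \sqrt n < \|x\|_2 = D(x) \le e^r$,
$$
\LL(Ax, 3Kr\sqrt n) \le \Big( \frac{C_1 \eta^2 \sqrt n}{\|x\|_2} \Big)^n.
$$
\end{lemma}

\begin{proof}
Put $a = \eta^2 \sqrt n / \|x\|_2 = r/(\eta\|x\|_2)$, and note that $a \ge e^{-r}$.
We apply Proposition~\ref{random order} to the vector $x/r$ with $t = 3K$. Let
$F_m$ be the $m$-th factor of the product. As $D(x) > \eta\sqrt n \ge 2r/\eta$,
Lemma~\ref{growth} shows that
$$
h(gx/r) \ge b^{-3} \min(g^2/a^2, r^2) \quad \text{if } |g| < r/b.
$$
Recall that $\E e^{-\lambda g^2/2} = (1+\lambda)^{-1/2}$ and
$\P\{|g| \ge s\} \le 2e^{-s^2/2}$. For $1 \le m < n$ we thus have
\begin{align*}
F_m &\le \E \exp\Big( -\frac{m g^2}{2b^3 n a^2} \Big)
  + \exp\Big( -\frac{m r^2}{2b^3 n} \Big) + \P\{|g| \ge r/b\} \\
&\le b^{3/2} a \sqrt{n/m} + 3 \exp\Big( -\frac{m r^2}{2b^3 n} \Big).
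\end{align*}
Let $m_0 = 2b^3 n/r$. If $m \ge m_0$, the last exponential is at most
$e^{-r} \le a$, so $F_m \le 4b^{3/2} a \sqrt{n/m}$. For the at most $m_0+1$
remaining values of $m$ we use $F_m \le 1 \le a e^r$. Altogether,
$$
\prod_{m=0}^{n-1} F_m
\le (4b^{3/2} a)^n \Big( \frac{n^n}{n!} \Big)^{1/2} e^{r(m_0+1)}
\le \big( 4b^{3/2} e^{2b^3 + 2} a \big)^n.
$$
The factor $e^{9K^2 n/2}$ from Proposition~\ref{random order} is absorbed in $C_1^n$.
\end{proof}

\subsection{Proof of Structure Theorem~\ref{structure}} \label{s: structure proof}

With $c_1$ and $C_1$ from Corollary~\ref{weak} and Lemma~\ref{strong}, choose
$\eta \in (0,1/2)$ so that
\begin{equation} \label{eta}
3K\eta \le c_1, \qquad 10\sqrt\eta \le c_1, \qquad 10 e^2 C_1 \eta \le 1.
\end{equation}
We may assume that $\|u\|_2 = 1$, since the event for $u = 0$ is contained in the
event for any other $u$.

\paragraph{Step 1: Passing to integer points.}
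Call $x$ \emph{primitive} if $\|x\|_2 = D(x) \le e^r$. Primitive vectors are
resonant. For every $p \in \Z^n$ that lies within distance $r$ of a primitive
vector, fix one such primitive vector $x_p$. These choices do not involve $A$.

Suppose that $\EE_K$ occurs and a resonant $x$ satisfies \eqref{bad x}. Shrinking
$x$ preserves \eqref{bad x}, so we may take $x$ to be primitive. Then
$\|x - x_p\|_2 \le 2r$ for some $p$. Moreover, $\|Ax - ku\|_2 \le 2$ for some
integer $k$, and necessarily $|k| \le K \sqrt n\, e^r + 2$. It follows that
$$
\|Ax_p - ku\|_2 \le 2Kr\sqrt n + 2 \le 3Kr\sqrt n.
$$
There are at most $e^{C\sqrt n}$ possible values of $k$. By the union bound, it
suffices to show that
\begin{equation} \label{sum}
\sum_p \LL(Ax_p, 3Kr\sqrt n) \le e^{-c_1 n/2} + n e^{-n}.
\end{equation}

\paragraph{Step 2: Summing over integer points.}
Let $N(T)$ be the number of $p \in \Z^n$ with $\|p\|_2 \le T\sqrt n$. For any $s>0$,
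\begin{equation} \label{count}
N(T) \le e^{nT^2/s^2} \Big( \sum_{k \in \Z} e^{-k^2/s^2} \Big)^n
\le e^{nT^2/s^2} (1+2s)^n.
\end{equation}

Consider first the terms of \eqref{sum} with $\|x_p\|_2 \le \eta\sqrt n$. By
\eqref{count} with $s = \sqrt{2\eta}$, their number is at most
$N(2\eta) \le e^{5\sqrt\eta\, n} \le e^{c_1 n/2}$. Since $x_p$ is resonant,
$3Kr \le 3K\eta\|x_p\|_2 \le c_1\|x_p\|_2$. So each of these terms is at most
$e^{-c_1 n}$ by Corollary~\ref{weak}, and together they contribute at most
$e^{-c_1 n/2}$.

Group the other terms according to
$$
T/2 < \|x_p\|_2/\sqrt n \le T, \qquad T = 2\eta,\ 4\eta,\ 8\eta, \dots
$$
As $\|x_p\|_2 \le e^r$, at most $n$ groups are nonempty. By \eqref{count} with
$s = 2T$, a group has at most $N(2T) \le (e(1+4T))^n \le (5eT/\eta)^n$ terms. By
Lemma~\ref{strong}, each of them is at most $(2C_1\eta^2/T)^n$. Hence a group
contributes at most $(10eC_1\eta)^n \le e^{-n}$. This proves \eqref{sum} and the
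theorem. \qed

\section{Small ball probabilities for quadratic forms}

The constant $\eta$ is now fixed by \eqref{eta}, so $C$ and $c$ may depend on it.

\begin{theorem}[Quadratic forms] \label{quadratic}
Let $n$ be large and let $A$ be almost surely invertible. Let $X \in \R^n$ be
independent of $A$, with coordinates that are independent copies of $\xi$. Then
for all $w \in \R$ and $\e > 0$,
$$
\P \Big\{ \big| \ip{A^{-1}X}{X} - w \big| \le \e \|A^{-1}\|_\HS
  \text{ and } \EE_K \Big\} \le C \sqrt\e + C e^{-c\sqrt n}.
$$
\end{theorem}

\begin{proof}
We condition on $A$ until the last step. Put
$$
M = A^{-1}/\|A^{-1}\|_\HS, \qquad Q(x) = \ip{Mx}{x}, \qquad
\chi(t) = \E_X e^{itQ(X)}.
$$
Call $u \in \R^n$ \emph{bad} if $D(Mu) \le e^r$. Let $I$ be a uniformly random
subset of $[n]$ of size $m = \lfloor r^2 \rfloor \ge \eta^6 n/2$, independent of
everything else.

\medskip
\noindent{\em Step 1: A Gaussian bound.}
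There is a constant $c_2 > 0$ such that for every $u \in \R^n$, every multiple
$y$ of $Mu$ and every $J$ with $|J^c| = m$,
\begin{equation} \label{gaussian bound}
\max \big( \Phi_J(y), \, \E_I \Phi_I(y) \big)
\le e^{-c_2\|y\|_2^2} + b e^{-r} \|y\|_2 + \one_{\{u \text{ is bad}\}}.
\end{equation}
Indeed, the left side is at most $1$, so we may assume that $u$ is not bad and
that $b\|y\|_2 \le e^r$. Then $D(y) > e^r$. By \eqref{Phi h} and
Lemma~\ref{growth}, the left side is at most
$\exp(-c\min(\eta^2\|y\|_2^2, r^2))$. If $\eta\|y\|_2 \le r$, this is the first
term in \eqref{gaussian bound}. Otherwise $\|y\|_2 \ge 1$, and
$e^{-cr^2} \le e^{-r}$ is bounded by the second term.

\medskip
\noindent{\em Step 2: Decoupling.}
For fixed $I$, write $U = P_I X$ and $V = P_{I^c} X$. Let $U'$ be an independent
copy of $U$, and let $Y = U - U'$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\chi(t)|^2 \le \E_V \big| \E_U e^{itQ(U+V)} \big|^2
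&= \E_{U,U'} \Big[ e^{it(Q(U) - Q(U'))} \, \E_V e^{2it\ip{MY}{V}} \Big] \\
&\le \E_{U,U'} \Phi_{I^c}(2tMY).
\end{align*}
Apply \eqref{gaussian bound} with $u = Y$, and then average over $I$. From here on,
$\E_Y$ and $\P_Y$ include this average. Since
$\E_Y \|MY\|_2^2 \le 2\|M\|_\HS^2 = 2$, we get
\begin{equation} \label{first}
|\chi(t)|^2 \le \E_Y e^{-4c_2 t^2 \|MY\|_2^2} + C e^{-r} |t| + \P_Y\{Y \text{ is bad}\}.
\end{equation}

\medskip
\noindent{\em Step 3: Replacing $Y$ by a Gaussian vector.}
Let $G$ be an independent standard normal vector in $\R^n$, and let
$s = \sqrt{8c_2}\, t$. As $M$ is symmetric, the first term in \eqref{first} equals
$$
\E_Y \E_G \, e^{is\ip{MY}{G}} = \E_G \E_Y \, e^{is\ip{Y}{MG}}
= \E_G \E_I \Phi_I(sMG)^2 \le \E_G \E_I \Phi_I(sMG).
$$
Apply \eqref{gaussian bound} again, now with $u = G$. The eigenvalues $\mu_k$ of
$M$ satisfy $\sum_k \mu_k^2 = 1$, so $\E\|MG\|_2 \le 1$ and
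$$
\E_G \, e^{-c_2 s^2 \|MG\|_2^2} = \prod_{k=1}^n (1 + 2c_2 s^2 \mu_k^2)^{-1/2}
\le (1 + 2c_2 s^2)^{-1/2}.
$$
Substituting into \eqref{first}, we arrive at
\begin{equation} \label{chi}
|\chi(t)|^2 \le \frac{C}{|t|} + C e^{-r}|t| + \beta(A), \qquad t \ne 0,
\end{equation}
where $\beta(A) = \P_Y\{Y \text{ is bad}\} + \P_G\{G \text{ is bad}\}$.

\medskip
\noindent{\em Step 4: Integration.}
Use Markov's inequality, \eqref{kernel} and \eqref{chi}. Since $\E|g|^{-1/2}$ and
$\E|g|^{1/2}$ are finite,
$$
\LL(Q(X), \e) \le \sqrt e \; \E_g |\chi(g/\e)|
\le C \Big( \sqrt\e + \sqrt{e^{-r}/\e} + \sqrt{\beta(A)} \Big).
$$
For $\e \ge e^{-r/2}$, the middle term is at most $\sqrt\e$. For smaller $\e$ we
use the bound at $e^{-r/2}$. So for all $\e > 0$,
$$
\LL(Q(X), \e) \le C \big( \sqrt\e + e^{-r/4} + \sqrt{\beta(A)} \big).
$$
It remains to average over $A$. If $u$ is bad, then some resonant multiple of
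$A^{-1}u$ satisfies \eqref{bad x}. The vectors $Y$ and $G$ are independent of $A$,
so Theorem~\ref{structure} and Fubini's theorem give
$\E \one_{\EE_K} \beta(A) \le 2e^{-cn}$. By the Cauchy--Schwarz inequality,
$\E \one_{\EE_K} \sqrt{\beta(A)} \le 2e^{-cn/2}$, and the theorem follows.
\end{proof}

\section{Consequences: distances and invertibility}

Throughout this section $n$ is large, and $A$ and its principal minors of order
$n-1$ are almost surely invertible. Let $e_1,\dots,e_n$ be the standard basis.

\subsection{The distance problem}

The number $1/\|A^{-1}e_j\|_2$ is the distance from the $j$-th column of $A$ to
the span of the remaining columns. We express it through a quadratic form, as in
\cite[Proposition~5.1]{V}.

\begin{corollary}[Columns of the inverse] \label{columns}
For all $j \in [n]$ and $\delta > 0$,
$$
\P \big\{ \|A^{-1}e_j\|_2 \ge 1/\delta \text{ and } \EE_K \big\}
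\le C\delta^{2/5} + Ce^{-c\sqrt n}.
$$
\end{corollary}

\begin{proof}
We may take $j=1$. Write
$$
A = \begin{pmatrix} a_{11} & X^{\mathsf T} \\ X & B \end{pmatrix},
$$
where $X$ and $B$ are independent. The matrix $A$ sends $(1, -B^{-1}X)$ to
$(a_{11} - \ip{B^{-1}X}{X})\, e_1$, and therefore
\begin{equation} \label{schur}
\|A^{-1}e_1\|_2 = \frac{\sqrt{1 + \|B^{-1}X\|_2^2}}{|\ip{B^{-1}X}{X} - a_{11}|}.
\end{equation}
The event $\EE_K$ implies $\|B\| \le 2K\sqrt{n-1}$. For such $B$ we have
$\|B^{-1}\|_\HS \ge 1/(2K)$, so
$$
\E_X \big( 1 + \|B^{-1}X\|_2^2 \big) = 1 + \|B^{-1}\|_\HS^2 \le 5K^2 \|B^{-1}\|_\HS^2.
$$
Thus the numerator in \eqref{schur} exceeds $\delta^{-1/5}\|B^{-1}\|_\HS$ with
conditional probability at most $5K^2\delta^{2/5}$. If it does not, then
$\|A^{-1}e_1\|_2 \ge 1/\delta$ forces
$$
|\ip{B^{-1}X}{X} - a_{11}| \le \delta^{4/5} \|B^{-1}\|_\HS.
$$
Now apply Theorem~\ref{quadratic} to $B$, with $n-1$ and $2K$ in place of $n$ and $K$.
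\end{proof}

\subsection{Invertibility: proof of Theorem~\ref{main}}

By Section~\ref{s: reductions}, we have to prove \eqref{goal}. The argument is the
averaging over columns from \cite[Lemma~3.5]{RV}.

Suppose that the event in \eqref{goal} occurs. Then $A$ has a unit eigenvector
$v$ whose eigenvalue $\lambda$ satisfies $|\lambda| \le \e n^{-1/2}$. The vector
$x = \eta^2\sqrt n\, v$ has $\|x\|_2 = r/\eta \le e^r$ and $\|Ax\|_2 \le 1$. Discard
the event of Theorem~\ref{structure} for $u = 0$, which has probability at most
$e^{-cn}$. Then $x$ is not resonant, so $d(x) > r$. Hence the set
$S = \{ j : |x_j| \ge \eta^3/2 \}$ satisfies
$$
r^2 < d(x)^2 \le \frac{|S|}{4} + \frac{\eta^6 n}{4} = \frac{|S| + r^2}{4},
$$
which gives $|S| \ge 3r^2 = 3\eta^6 n$. For every $j \in S$,
$$
\|A^{-1}e_j\|_2 \ge |\ip{A^{-1}e_j}{v}| = \frac{|v_j|}{|\lambda|} \ge \frac{\eta}{2\e}.
$$
By Markov's inequality for the number of such indices and by
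Corollary~\ref{columns}, the probability in \eqref{goal} is at most
$$
e^{-cn} + \frac{1}{3\eta^6 n} \sum_{j=1}^n
  \P \Big\{ \|A^{-1}e_j\|_2 \ge \frac{\eta}{2\e} \text{ and } \EE_K \Big\}
\le C\e^{2/5} + Ce^{-c\sqrt n}.
$$
This establishes \eqref{goal}, and with it Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, J. Sahasrabudhe,
{\em The least singular value of a random symmetric matrix},
Forum Math. Pi 12 (2024), e3. arXiv:2203.06141.

\bibitem{CMMM} M. Campos, L. Mattos, R. Morris, N. Morrison,
{\em On the singularity of random symmetric matrices},
Duke Math. J. 170 (2021), 881--907.

\bibitem{CTV} K. Costello, T. Tao, V. Vu,
{\em Random symmetric matrices are almost surely non-singular},
Duke Math. J. 135 (2006), 395--413.

\bibitem{FJ} A. Ferber, V. Jain,
{\em Singularity of random symmetric matrices: a combinatorial approach to improved bounds},
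Forum Math. Sigma 7 (2019), e22.

\bibitem{Gotze} F. G\"otze,
{\em Asymptotic expansions for bivariate von Mises functionals},
Z. Wahrsch. Verw. Gebiete 50 (1979), 333--355.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya,
{\em Inequalities}, second edition, Cambridge University Press, 1952.

\bibitem{JSS} V. Jain, A. Sah, M. Sawhney,
{\em On the smallest singular value of symmetric random matrices},
Combin. Probab. Comput. 31 (2022), 662--683. arXiv:2011.02344.

\bibitem{LYY} H. Liang, K. Yu, T. Yu,
{\em Exponential singularity and rank bounds for random symmetric matrices},
preprint (2026). arXiv:2610.39424.

\bibitem{Nguyen} H. Nguyen,
{\em On the least singular value of random symmetric matrices},
Electron. J. Probab. 17 (2012), no.~53, 1--19.

\bibitem{RV} M. Rudelson, R. Vershynin,
{\em The Littlewood--Offord problem and invertibility of random matrices},
Adv. Math. 218 (2008), 600--633.

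\bibitem{RV2} M. Rudelson, R. Vershynin,
{\em Smallest singular value of a random rectangular matrix},
Comm. Pure Appl. Math. 62 (2009), 1707--1739.

\bibitem{V} R. Vershynin,
{\em Invertibility of symmetric random matrices},
Random Structures Algorithms 44 (2014), 135--182. arXiv:1102.0300.

\end{thebibliography}

\end{document}
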